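\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\R{{\mathbb R}}
\def\e{\varepsilon}
\def\d{\partial}
\def\les{\lesssim}
\def\ext{V_{\rm ext}}
\def\Cb{C_b^\infty}
\def\cL{\mathcal L}
\def\cG{\mathcal G}
\def\cT{\mathcal T}
\def\cX{\mathcal X}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\cn}{div}
\DeclareMathOperator{\curl}{curl}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hyp}{Assumption}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Schr\"odinger--Poisson equations with non-decaying data]{Semi-classical limit of Schr\"odinger--Poisson equations with non-decaying data: an optimal condition at infinity}
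\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct WKB solutions to the Schr\"odinger--Poisson system on a time interval independent of the Planck constant, in every space dimension, for smooth bounded densities and subquadratic potentials and phases. The data need not have a limit at infinity. In dimension $n\ge2$ we assume a Dini condition on their oscillation at large scales, and we show that no weaker modulus suffices. In dimension one no condition is needed. The solution is unique, and it has a pointwise expansion to all orders when the data do. We also prove uniqueness of the solution constructed by Alazard and Carles in Zhidkov spaces.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the behavior as $\e\to0$ of the solutions to
\begin{align}
i\e\d_tu^\e+\frac{\e^2}{2}\Delta u^\e&=(\ext+V^\e)u^\e,\qquad x\in\R^n,\label{eq:S}\\
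\Delta V^\e&=q\,(|u^\e|^2-c),\label{eq:P}\\
u^\e_{\mid t=0}&=a_0^\e\, e^{i\Phi_0/\e}.\label{eq:CI}
\end{align}
The external potential $\ext(t,x)$, the doping profile $c(x)$ and the constant $q\in\R$ are given. We ask which behavior of the data at infinity allows a WKB description of $u^\e$ on a time interval independent of $\e$.

Alazard and Carles \cite[Theorems 1.3 and 1.6]{AC} constructed such a solution, and proved the convergence of its position and momentum densities, in the following setting. The dimension is $n\ge3$, the functions $c$ and $a_0^\e$ belong to the Zhidkov space $\cX^\infty=\{f\in L^\infty;\ \nabla f\in H^\infty\}$, one has $|a_0^\e|^2-c\in L^2$, and $\nabla\ext$, $\nabla\Phi_0$ are constant in $x$ up to $H^\infty$ functions. They also allow quadratic polynomials in $\ext$ and $\Phi_0$, when $c$ is an integrable perturbation of a constant. Uniqueness was left open \cite[Remark 1.4]{AC}, and so was the pointwise description of $u^\e$ for non-integrable $c$.

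The natural goal is a theorem for all smooth bounded $c$, $a_0^\e$ and all subquadratic $\ext$, $\Phi_0$. We prove that it holds for $n=1$ and fails for $n\ge2$, and we find the threshold in the second case.

\begin{notation}
We write $\Cb$ for the space of functions on $\R^n$ which are bounded with all their derivatives, and $L^\infty_TY$ for $L^\infty([0,T];Y)$. We set $\jb x=(1+|x|^2)^{1/2}$ and $|f|_\theta=\sup_x\jb x^{-\theta}|f(x)|$. In sums, $r,R,\lambda,\mu$ run over powers of two.

Let $\cT(x,R)$ be the set of functions $\psi$ supported in the ball $B(x,R)$, with $\int\psi=0$ and Lipschitz constant at most $R^{-n-1}$. The oscillation of $f$ at scale $R$ is
\[
\alpha_f(R)=\sup_{x\in\R^n}\ \sup_{\psi\in\cT(x,R)}\Bigl|\int f\psi\Bigr|.
\]
A \emph{Dini family} is a bounded subset $\mathcal F$ of $\Cb$ which, if $n\ge2$, satisfies
\begin{equation}\label{eq:dini}
\int_1^\infty\sup_{f\in\mathcal F}\alpha_f(R)\,\frac{dR}{R}<\infty.
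\end{equation}
\end{notation}

\begin{hyp}\label{hyp} Let $n\ge1$ and $\e\in[0,1]$.

\noindent$\bullet$ \emph{External potential:} $\ext\in C([0,1]\times\R^n;\R)$ and $\nabla^2\ext\in L^\infty([0,1];\Cb)$.

\noindent$\bullet$ \emph{Initial amplitude:} $a_0^\e$ is bounded in $\Cb$.

\noindent$\bullet$ \emph{Initial phase:} $\Phi_0$ is real and $\nabla^2\Phi_0\in\Cb$.

\noindent$\bullet$ \emph{Doping profile and large scales:} $c$ is real, and the functions $c$, $|a_0^\e|^2$, $\Delta\Phi_0$, $\Delta\ext(t)$ form a Dini family.
\end{hyp}

\begin{example}
Condition \eqref{eq:dini} holds for constants, and for finite sums of functions $f\in\Cb$ of the following types.
\begin{itemize}
\item $f\in L^p$ with $p<\infty$. Then $\alpha_f(R)\les R^{-n/p}$.
\item $\nabla f\in L^p$ with $p<n$. Then $\alpha_f(R)\les R^{1-n/p}$.
\item $f=O((\log|x|)^{-\kappa})$ at infinity, with $\kappa>1$.
\item $f=\sum c_ke^{i\xi_k\cdot x}$ with $\sum|c_k|<\infty$ and arbitrary $\xi_k\ne0$. Then we have $\alpha_f(R)\les\sum|c_k|\min(R|\xi_k|,(R|\xi_k|)^{-1})$.
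\end{itemize}
In particular Assumption~\ref{hyp} contains the three sets of assumptions of \cite{AC}. It imposes no relation between $|a_0^\e|^2$ and $c$.
\end{example}

In this generality $\nabla V^\e$ cannot tend to zero at infinity, as periodic data show. We select a solution of \eqref{eq:P} by requiring
\begin{equation}\label{eq:norm}
V^\e(t,0)=0,\quad\nabla V^\e(t,0)=0,\quad\lim_{|x|\to\infty}\frac{V^\e(t,x)}{|x|^2}\ \text{exists in $\R$ if }n\ge2.
\end{equation}
Any other solution with bounded Hessian differs from this one by a harmonic polynomial of degree at most two, which can be included in $\ext$. The potentials of \cite{AC} satisfy the last condition in \eqref{eq:norm}, so they differ from ours by an affine function.

As in \cite{Gr,AC}, we look for $u^\e=a^\e e^{i\phi^\e/\e}$, where
\begin{equation}\label{eq:WKB}
\begin{aligned}
&\d_t\phi^\e+\tfrac12|\nabla\phi^\e|^2+\ext+V^\e=0,&&\phi^\e_{\mid t=0}=\Phi_0,\\
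&\d_ta^\e+\nabla\phi^\e\cdot\nabla a^\e+\tfrac12a^\e\Delta\phi^\e=i\tfrac\e2\Delta a^\e,&&a^\e_{\mid t=0}=a_0^\e,\\
&\Delta V^\e=q(|a^\e|^2-c).
\end{aligned}
\end{equation}
A solution of \eqref{eq:norm}--\eqref{eq:WKB} on $[0,T]$ is called \emph{regular} if $a^\e,\phi^\e$ are locally Lipschitz, $a^\e,\nabla^2\phi^\e\in L^\infty_T\Cb$, and $(|a^\e(t)|^2)_{t\le T}$ is a Dini family.

\begin{theorem}\label{th:ex}
Under Assumption~\ref{hyp}, there is $T>0$ such that for every $\e\in[0,1]$, the system \eqref{eq:norm}--\eqref{eq:WKB} has a unique regular solution on $[0,T]$. Moreover:
\begin{itemize}
\item $a^\e$, $\nabla^2\phi^\e$ and $\nabla^2V^\e$ are bounded in $L^\infty_T\Cb$ uniformly in $\e$, and $(|a^\e(t)|^2)_{t,\e}$ is a Dini family.
\item For $\e>0$, $u^\e=a^\e e^{i\phi^\e/\e}$ solves \eqref{eq:S}--\eqref{eq:CI}, \eqref{eq:norm}. It is the only solution $u\in L^\infty([0,T]\times\R^n)$ such that $(|u(t)|^2)_{t\le T}$ is a Dini family.
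\end{itemize}
\end{theorem}

Let $(a,\phi,V)$ be the solution for $\e=0$, and $a_0=a_0^0$. Then $(|a|^2,\nabla\phi)$ solves the pressureless Euler--Poisson system. Let $\cG$ be the Fr\'echet algebra of smooth functions such that $|\d^jf|_\theta<\infty$ for all $j$ and all $\theta>0$.

\begin{theorem}\label{th:cv}
Let Assumption~\ref{hyp} hold, let $k\ge0$, and let $B$ be a closed ball.
\begin{enumerate}
\item If $a_0^\e\to a_0$ locally uniformly, then in $C([0,T];C^k(B))$,
\[
a^\e\to a,\quad\phi^\e\to\phi,\quad|u^\e|^2\to|a|^2,\quad\e\IM(\overline{u^\e}\nabla u^\e)\to|a|^2\nabla\phi.
\]
\item Suppose that $|a_0^\e|^2-|a_0|^2=\cn P^\e$, and that $a_0^\e-a_0$ and $P^\e$ have asymptotic expansions in $\cG$ in positive integer powers of $\e$. Then there are functions $A_j$, independent of $k$ and $B$, such that for every $N$,
\[
u^\e e^{-i\phi/\e}=\sum_{j<N}\e^jA_j+O(\e^N)\quad\text{in }C([0,T];C^k(B)).
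\]
One has $A_0=ae^{i\phi_1}$ with $\phi_1=\lim(\phi^\e-\phi)/\e$.
\end{enumerate}
\end{theorem}

\begin{remark}
The hypothesis of (2) holds if $a_0^\e=a_0$. It also holds if $n\ge2$ and $a_0^\e-a_0$ has an expansion in $H^\infty$, because the series in \eqref{eq:field} below defines a continuous right inverse of the divergence from $H^\infty$ to $\cG$.
\end{remark}

We call \emph{weight} a bounded function $\eta:(0,\infty)\to(0,\infty)$ such that $\eta(r)\le\eta(R)\max(r/R,R/r)^{1/4}$ for all $r,R$. Condition \eqref{eq:dini} means that $\alpha_f\les\eta$ for some weight with $\sum\eta(r)<\infty$ (see Section~\ref{sec:est}). Every weight which is not summable at infinity admits a counterexample, even with neutral data and no external potential.

\begin{theorem}\label{th:sharp}
Let $n\ge2$, $q\ne0$, and let $\eta$ be a weight with $\sum_{r\ge1}\eta(r)=\infty$. There is $c\in\Cb$, with $\frac12\le c\le\frac32$ and $\alpha_c\les\eta$, such that the following holds for
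\[
\ext=0,\qquad\Phi_0=|x|^2/2,\qquad a_0^\e=\sqrt c.
\]
For no $\e\in(0,1]$ and no $T>0$ does \eqref{eq:S}--\eqref{eq:CI} have a solution with $u^\e\in L^\infty([0,T]\times\R^n)$, $V^\e$ locally bounded, and $\nabla^2V^\e\in L^\infty_T\Cb$.
\end{theorem}

No normalization of $V^\e$ is imposed here. For instance, Theorem~\ref{th:ex} applies to $c=1+x_1x_2|x|^{-2}(\log|x|)^{-\kappa}$ (for large $|x|$) if $\kappa>1$, and its conclusion fails if $\kappa=1$.

\begin{remark}
Theorem~\ref{th:sharp} does not say that all data violating \eqref{eq:dini} are bad. Also, $T$ cannot be replaced by an arbitrary time smaller than the lifespan of $(a,\phi)$: see Proposition~\ref{prop:life}.
\end{remark}

Our last result concerns the exact setting of \cite{AC}, including the normalization used there. It needs no regularity beyond boundedness.

\begin{theorem}\label{th:AC}
Under \cite[Assumption 1]{AC}, the solution of \cite[Theorem 1.3]{AC} is the only solution of \eqref{eq:S}--\eqref{eq:CI} in $L^\infty([0,T]\times\R^n)$ such that $|u^\e|^2-c\in L^\infty_TL^2$, $V^\e(t,0)=0$, and $\nabla V^\e(t,x)\to0$ as $|x|\to\infty$.
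\end{theorem}

The other WKB results on $\R^n$ that we know for this system concern finite mass. Liu and Tadmor \cite{LT} treat $n=1$. Carles and Masaki \cite{CM} obtain higher order expansions for $n\ge3$. Masaki treats $n=2$ with integrable $c$ \cite{Ma1}, and, for $n\ge3$, long times and phases with $\nabla^2\Phi_0\in L^p$, $p<n$ \cite{Ma2}. For smooth data, the conditions at infinity in \cite{CM,Ma1,Ma2} imply \eqref{eq:dini}. Recent results on mixed states, such as \cite{BEH,Sm}, address the limit towards a Vlasov equation.

The proof treats small and large scales separately. At small scales, the Schr\"odinger group loses derivatives on bounded functions. We avoid the loss by measuring the frequency $\lambda$ on balls of radius $\lambda$; spaces adapted to the dispersion in this way were used by Zhao \cite{Zh}. At large scales, we compare the density with constants and the flow with affine maps. The coefficients $\alpha$ and $\beta$ that we use are versions of those of Tolsa \cite{To} and Jones \cite{Jo}.

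The delicate point is uniqueness. The fields of two solutions are only known to differ by $O(|x|)$, and the Poisson equation gives no Lipschitz estimate at this rate of growth. A log-Lipschitz argument of Yudovich type, carried out at spatial infinity, improves the rate to $O(|x|^\theta)$ with $\theta<1$. An iteration of Ovsyannikov type in $\theta$ then gives Lipschitz stability. Sublinearly growing velocities also occur in \cite{CK} for the Euler equations. The idea of putting an arbitrary solution in WKB form in order to prove uniqueness is taken from \cite{Ma1}.

Section~\ref{sec:est} contains the linear estimates. Theorems~\ref{th:ex} and~\ref{th:cv} are proved in Part~\ref{p1}, Theorem~\ref{th:sharp} in Part~\ref{p2}, and Theorem~\ref{th:AC} in Part~\ref{p3}.

\section{Estimates at large and small scales}\label{sec:est}

Fix a radial nonincreasing function $\chi\in C_0^\infty(B(0,1))$, equal to $1$ on $B(0,1/2)$. Set $\zeta_r=\chi(\cdot/r)-\chi(2\cdot/r)$.

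\subsection{The Poisson equation}
Every weight satisfies
\[
\min(R,1/R)^{1/4}\les\eta(R),\qquad\sum_r\eta(r)\min(r/R,R/r)\les\eta(R).
\]
For $f\in W^{1,\infty}$ we have $\alpha_f(R)\les\min(1,R)$. Also, $\alpha_f(r)\les\alpha_f(R)$ if $r\le R\le2r$. Hence, if $\mathcal F$ is a Dini family and $n\ge2$,
\[
\eta(R)=\min(R,1/R)^{1/4}+\sum_r\min(r/R,R/r)^{1/4}\sup_{f\in\mathcal F}\alpha_f(r)
\]
is a \emph{summable} weight, that is $\sum_r\eta(r)<\infty$, and $\alpha_f\les\eta$ on $\mathcal F$.

Let $F:\R^n\to\R^n$ be Lipschitz and $B=B(x,R)$. Let $L_BF$ be the affine map which equals $F$ at $x$ and whose gradient is the mean of $\nabla F$ on $B$. Define the seminorms
\[
\beta_F(x,R)=R^{-1}\sup_B|F-L_BF|,\qquad\beta_F(R)=\sup_x\beta_F(x,R).
\]
By the divergence theorem, $\sup_B|L_BF|+R|\nabla L_BF|\les\sup_B|F|$. Since $L_B$ fixes affine maps, $\beta_F(x,R)\les R^{-1}\sup_B|F-L|$ for every affine $L$. It follows that
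\begin{equation}\label{eq:comp}
\beta_{F\circ X}(R)\les|\nabla F|_0\,\beta_X(R)+\beta_F(2R)\qquad\text{if }|\nabla X-I|\le\tfrac12.
\end{equation}

Let $K(x)=x/(|\mathbb S^{n-1}||x|^n)$, $K_r=\zeta_rK$ and $m_r=-K\cdot\nabla(\chi(\cdot/r))$. Then $K_r$ is an odd gradient field, $m_r$ is a mollifier at scale $r$, and $\cn K_r=m_{r/2}-m_r$. The functions $E_r=K_r*f$ satisfy
\begin{equation}\label{eq:Er}
|\nabla^jE_r|_0\les r^{1-j}\alpha_f(r).
\end{equation}

\begin{lemma}\label{lem:poisson}
Let $n\ge2$, let $f\in\Cb$ be real, and let $\eta$ be a weight with $\alpha_f\le\eta$.
\begin{enumerate}
\item If $\eta$ is summable, then $m_R*f$ converges uniformly to a constant $\bar f$. The equation $\Delta V=f$ has a unique solution satisfying \eqref{eq:norm}. It is given by
\begin{equation}\label{eq:field}
\nabla V(x)=\frac{\bar f}{n}\,x+\sum_r\bigl(E_r(x)-E_r(0)\bigr),
\end{equation}
and $|\nabla^2V|_0\les|f|_0+\sum\eta(r)$.
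\item Let $F$ be a Lipschitz gradient field with $\cn F=f$. For every ball $B$ of radius $R$ there is a matrix $A$, with $|A|\les|\nabla F|_0+\eta(R)$, such that
\[
|F(x)-F(y)-A(x-y)|\les\sum_{r\le R}\eta(r)\min(r,|x-y|),\qquad x,y\in B.
\]
In particular $\beta_F\les\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $(m_{r/2}-m_r)*f=O(\eta(r))$ and $\nabla m_R*f=O(1/R)$, which gives $\bar f$. By \eqref{eq:Er}, the series in \eqref{eq:field} is $O(\sum\eta(r)\min(r,|x|))=o(|x|)$, and its gradient converges uniformly. Its divergence is $f-\bar f$. Uniqueness follows from Liouville's theorem.

(2) Set $F^\flat=F-\sum_{r\le R}E_r$. The field
\[
F^\flat(x)-\sum_{r>R}\bigl(E_r(x)-E_r(0)-\nabla E_r(0)x\bigr)
\]
is curl-free, has constant divergence, and is $O(|x|\log|x|)$ at infinity. It is therefore harmonic, hence affine. Thus $|\nabla^2F^\flat|_0\les\sum_{r>R}\eta(r)/r\les\eta(R)/R$. Take for $A$ the value of $\nabla F^\flat$ at the center of $B$, and use \eqref{eq:Er} for $r\le R$. The bound on $A$ follows by taking $|x-y|=R$.
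\end{proof}

\subsection{Uniformly local spaces}
Set $S_\lambda=\chi(D/\lambda)$ for $\lambda\ge1$, $S_{1/2}=0$, and $f_\lambda=\Pi_\lambda f=(S_\lambda-S_{\lambda/2})f$. For $\theta\in[0,1]$ and integers $s\ge s_0:=n+4$, define
\[
N_\lambda^\theta(f)=\sup_{z\in\R^n}\frac{\|f\|_{L^2(B(z,\lambda))}}{\lambda^{n/2}(\jb z+\lambda)^\theta},\qquad\|f\|_{s,\theta}=\sup_{\lambda\ge1}\lambda^sN^\theta_\lambda(f_\lambda).
\]
All constants below are uniform in $\theta$. From the definition, $N_\lambda^\theta(fg)$ is bounded both by $CN_\lambda^\theta(f)|g|_0$ and by $C|f|_\theta N_\lambda^0(g)$, and
\begin{equation}\label{eq:cover}
N_\lambda^\theta(f)\les(\mu/\lambda)^{n/2+1}N_\mu^\theta(f)\qquad\text{if }\mu\ge\lambda/8.
\end{equation}
Moreover $N^\theta_\lambda(f(\cdot-y))\les\jb y N^\theta_\lambda(f)$. So convolution with a kernel $k$ has norm at most $C\int\jb y|k(y)|dy$, and the usual Bernstein inequalities hold for $N_\lambda^\theta(f_\lambda)$. Writing $f_\lambda$ as a convolution and using Cauchy--Schwarz on balls of radius $\lambda$, we get $|f_\lambda|_\theta\les\lambda^{n+1}N_\lambda^\theta(f_\lambda)$. Therefore
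\begin{equation}\label{eq:emb}
\sum_{|j|\le s-n-2}|\d^jf|_\theta\les\|f\|_{s,\theta}\les\sum_{|j|\le s}|\d^jf|_\theta.
\end{equation}
For a tempered gradient field $G$, Bernstein's inequality for $\lambda\ge2$ gives
\begin{equation}\label{eq:ell}
\|G\|_{s+1,\theta}\les|G|_\theta+\|\cn G\|_{s,\theta},\qquad\|\nabla G\|_{s,0}\les|\nabla G|_0+\|\cn G\|_{s,0}.
\end{equation}
Finally, write $fg=\sum_\mu(f_\mu S_\mu g+g_\mu S_{\mu/2}f)$. Only the terms with $\mu\ge\lambda/8$ contribute to $\Pi_\lambda(fg)$, so \eqref{eq:cover} yields
\begin{equation}\label{eq:prod}
\|fg\|_{s,\theta}\les\|f\|_{s,\theta}|g|_0+|f|_\theta\|g\|_{s,0}.
\end{equation}

A real vector field $v$ on $[0,T]\times\R^n$ is \emph{admissible} if $v(t,0)$ is bounded and $\nabla v\in L^\infty_T\Cb$.

\begin{lemma}\label{lem:energy}
Let $v$ be admissible and $\kappa\in[0,1]$. Suppose that $\d_tf+v\cdot\nabla f-i\kappa\Delta f=g$, and that all $x$-derivatives of $f$ and $g$, of any order $\ge0$, are $O(\jb x^\theta)$ uniformly in $t$. Then
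\[
\|f(t)\|_{s,\theta}\les\|f(0)\|_{s,\theta}+\int_0^t\Bigl((1+|\nabla v|_0)\|f\|_{s,\theta}+\|\nabla v\|_{s,0}|f|_\theta+\|g\|_{s,\theta}\Bigr)d\tau.
\]
If $\theta=0$, the constant depends only on $n$ and $s$. Otherwise it also depends on bounds for $T$, $|v(t,0)|$ and $|\nabla v|_0$.
\end{lemma}

\begin{proof}
The block $f_\lambda$ solves the same equation with source $g_\lambda+[v\cdot\nabla,\Pi_\lambda]f$. We claim that
\begin{equation}\label{eq:commut}
\lambda^sN_\lambda^\theta([v\cdot\nabla,\Pi_\lambda]f)\les|\nabla v|_0\|f\|_{s,\theta}+\|\nabla v\|_{s,0}|f|_\theta.
\end{equation}
Let $\nu=\max(1,\lambda/8)$ and $v^\flat=S_\nu v$. In $[v^\flat\cdot\nabla,\Pi_\lambda]f$ we may replace $f$ with $\sum_{\lambda/8\le\mu\le4\lambda}f_\mu$. In the kernel of this commutator we use $|v^\flat(x)-v^\flat(y)|\les|\nabla v|_0|x-y|$, and we obtain the first term of \eqref{eq:commut}. The same bound holds for $(v-v^\flat)\cdot\nabla f_\lambda$, since $|v-v^\flat|_0\les|\nabla v|_0/\lambda$. What remains is $\sum_{\mu>\nu}\Pi_\lambda(v_\mu\cdot\nabla S_{16\mu}f)$. By \eqref{eq:cover}, its $N_\lambda^\theta$ norm is at most
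\[
C\sum_{\mu>\nu}(\mu/\lambda)^{n/2+1}\mu N_\mu^0(v_\mu)|f|_\theta\les\lambda^{-s}\|\nabla v\|_{s,0}|f|_\theta.
\]
This proves \eqref{eq:commut}.

Let $z(\tau)$ be an integral curve of $v$, $\varpi=\chi((x-z(\tau))/2\lambda)$, and $B=B(z(\tau),2\lambda)$. Then $|(\d_\tau+v\cdot\nabla)\varpi|\les|\nabla v|_0$ and $|\nabla\varpi|\les1/\lambda$. Integration by parts gives
\begin{multline*}
\frac{d}{d\tau}\|\varpi f_\lambda\|_{L^2}\les|\nabla v|_0\|f_\lambda\|_{L^2(B)}+\lambda^{-1}\|\nabla f_\lambda\|_{L^2(B)}\\
+\|g_\lambda+[v\cdot\nabla,\Pi_\lambda]f\|_{L^2(B)}.
\end{multline*}
Integrate in time, note that $\jb{z(\tau)}$ is comparable to $\jb{z(t)}$, and take the supremum over $z(t)$ and $\lambda$.
\end{proof}

\subsection{The linear problem}\label{sec:lin}
Let $W$ be real and locally bounded, with $\nabla^2W\in L^\infty_T\Cb$. Define $X(t,y)$ by
\begin{equation}\label{eq:newton}
\ddot X=-\nabla W(t,X),\qquad X(0,y)=y,\qquad\dot X(0,y)=\nabla\Phi_0(y).
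\end{equation}
Then $\nabla X$ is Lipschitz in $t$, uniformly in $y$. As long as
\begin{equation}\label{eq:half}
|\nabla X-I|\le\tfrac12,
\end{equation}
$X(t)$ is a diffeomorphism. The method of characteristics then gives the unique solution of
\begin{equation}\label{eq:eik}
\d_t\phi+\tfrac12|\nabla\phi|^2+W=0,\qquad\phi_{\mid t=0}=\Phi_0,
\end{equation}
such that $\nabla\phi$ is admissible, and $X$ is the flow of $\nabla\phi$ (see e.g.\ \cite{Ca}).

Now let $v$ be any admissible field, with flow $X$. If $\d_t\sigma+\cn(\sigma v+S)=0$, then for every compactly supported Lipschitz function $\psi$,
\begin{equation}\label{eq:dual}
\int\sigma(t)\psi=\int\sigma(0)\,\psi\circ X(t)+\int_0^t\!\!\int S(\tau)\cdot\nabla\bigl(\psi\circ X(t)\circ X(\tau)^{-1}\bigr)\,dx\,d\tau.
\end{equation}
Set $\cL=\d_t+v\cdot\nabla+\frac12\cn v-i\frac\e2\Delta$. If $\cL a=0$, then $\rho=|a|^2$ and $J=\IM(\bar a\nabla a)$ satisfy $\d_t\rho+\cn(\rho v+\e J)=0$.

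\begin{lemma}\label{lem:lin}
Let $v$ be admissible and $\e\in[0,1]$.
\begin{enumerate}
\item For every $a(0)\in\Cb$, the equation $\cL a=0$ has a solution $a\in L^\infty_T\Cb$.
\item If $f$ is a bounded weak solution of $\cL f=g$ with $f(0)=0$, then $\|f(t)\|_{L^2}\le\int_0^t\|g\|_{L^2}$. In particular, the solution in {\rm(1)} is the only bounded one.
\item If \eqref{eq:half} holds, then
\[
\alpha_{\rho(t)}(R)\les\alpha_{\rho(0)}(2R)+|\rho(0)|_0\,\beta_{X(t)}(2R)+R^{-1}\int_0^t|J|_0\,d\tau.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The equation $\cL z=0$ is solvable in the Schwartz class, forward and backward in time, and it conserves the $L^2$ norm. Indeed, replace $v$ with $\chi(\cdot/k)v$ and use the standard energy method. The estimates for $x^j\d^{j'}z$, $|j|+|j'|\le N$, close uniformly in $k$, since $|v|\les\jb x$.

Point (2) follows by duality with these solutions. For (1), solve with the data $\chi(\cdot/k)a(0)$. Lemma~\ref{lem:energy} and \eqref{eq:prod} bound these solutions in every norm $\|\cdot\|_{s,0}$, uniformly in $k$, and a subsequence converges.

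For (3), apply \eqref{eq:dual} with $S=\e J$ to $\psi\in\cT(x,R)$. Let $B=B(X(t)^{-1}(x),2R)$ and $L=L_BX(t)$. Since $|\nabla L-I|\le\frac12$, both $\psi\circ X(t)$ and $\psi\circ L$ are supported in $B$. They differ by $O(R^{-n}\beta_{X(t)}(2R))$, and $\psi\circ L$ is a bounded multiple of an element of $\cT(X(t)^{-1}(x),2R)$.
\end{proof}

\part{Dini data}\label{p1}

\section{Proof of Theorem~\ref{th:ex}}

\subsection{Existence and uniform bounds}\label{sec:exist}
If $n\ge2$, let $\eta$ be a summable weight associated with the family in Assumption~\ref{hyp}. If $n=1$, ignore all statements on $\alpha$ and $\beta$ in this subsection, and use $\d_x^2V=q(\rho-c)$ instead of Lemma~\ref{lem:poisson}.

Let $\mathcal K$ be the set of real continuous functions $\rho$ on $[0,T]\times\R^n$ such that
\begin{gather*}
\|\rho(t)\|_{s_0,0}\le M,\qquad\alpha_{\rho(t)}\le M\eta,\qquad|\rho(t,x)-\rho(\tau,x)|\le M\jb x|t-\tau|,\\
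\|\rho(t)\|_{s,0}\le M_se^{M_st}\quad\text{for }s>s_0.
\end{gather*}
This set is convex, and compact for locally uniform convergence. It contains $|a_0^\e|^2$ if $M\ge1$ and the $M_s$ are large. We always take $T\le1/M$. The implicit constants in this subsection do not depend on $\e$, $M$, $M_s$ or $T$.

Given $\rho\in\mathcal K$, let $V$ solve $\Delta V=q(\rho-c)$ and \eqref{eq:norm}, and set $W=\ext+V$. By Lemma~\ref{lem:poisson} and \eqref{eq:ell},
\[
|\nabla^2W|_0\les M,\qquad\|\nabla^2W\|_{s,0}\les M+\|\rho\|_{s,0},\qquad\beta_{\nabla W}\les M\eta,\qquad\beta_{\nabla\Phi_0}\les\eta.
\]
From \eqref{eq:newton} we get $|\nabla X-I|\les T$. We take $T$ so small that $|\nabla X-I|\le\frac14$. Let $\phi$ solve \eqref{eq:eik} and $v=\nabla\phi$. Then $|\nabla v|_0+|v(t,0)|\les1$. Let $a$ solve $\cL a=0$ with $a(0)=a_0^\e$, and set $\tilde\rho=|a|^2$.

The matrix $\nabla v$ solves $(\d_t+v\cdot\nabla)\nabla v=-(\nabla v)^2-\nabla^2W$. Lemma~\ref{lem:energy}, \eqref{eq:prod} and Gronwall's lemma give
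\begin{align*}
\|\nabla v(t)\|_{s,0}&\les1+\int_0^t\|\rho\|_{s,0}\,d\tau,\\
\|a(t)\|_{s,0}&\les1+\int_0^t\bigl(\|a\|_{s,0}+\|\nabla v\|_{s,0}|a|_0\bigr)d\tau.
\end{align*}
Taking $s=s_0$ first, we find $\|a\|_{s_0,0}\les1$. Hence $\|\tilde\rho\|_{s_0,0}\les1$ and $|\d_t\tilde\rho|\les\jb x$. For $s>s_0$ we then obtain
\[
\|\tilde\rho(t)\|_{s,0}\le C_s\Bigl(1+\int_0^t\|\rho\|_{s,0}\,d\tau\Bigr)\le C_se^{M_st}.
\]
Next, \eqref{eq:newton} and \eqref{eq:comp} give
\[
\beta_{X(t)}(R)\les\eta(R)+M\int_0^t(t-\tau)\bigl(\beta_{X(\tau)}(R)+\eta(R)\bigr)d\tau,
\]
so $\beta_X\les\eta$. Then $\alpha_{\tilde\rho}\les\eta$: use Lemma~\ref{lem:lin}(3) for $R\ge1$, and the bound on $\nabla\tilde\rho$ for $R\le1$. We can thus choose $M$, then $T$ and the $M_s$, independently of $\e$, so that $\tilde\rho\in\mathcal K$.

The map $\rho\mapsto\tilde\rho$ is continuous. Indeed, let $\rho_k\to\rho$ in $\mathcal K$. The series \eqref{eq:field} and the limit defining $\bar f$ converge uniformly with respect to $\rho\in\mathcal K$, so $\nabla V_k\to\nabla V$ locally uniformly. Hence the flows and the phases converge. The $a_k$ are relatively compact, and every limit point equals $a$ by Lemma~\ref{lem:lin}(2).

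The Schauder--Tychonoff theorem provides a fixed point. It is a regular solution, with the bounds stated in Theorem~\ref{th:ex}.

\subsection{The difference of two solutions at infinity}
Consider two regular solutions $(a_i,\phi_i,V_i)$, $i=1,2$, with the same $c$, $\ext$, $\Phi_0$ and with parameters $\e_i\in[0,1]$. Suppose that their flows $X_i$ satisfy \eqref{eq:half}. With $v_i=\nabla\phi_i$, $\rho_i=|a_i|^2$, set
\[
w=v_1-v_2,\qquad b=a_1-a_2,\qquad\sigma=\rho_1-\rho_2,\qquad G=\nabla V_1-\nabla V_2.
\]
These functions solve
\begin{equation}\label{eq:diff}
\begin{aligned}
&\d_tw+v_1\cdot\nabla w=-G-w\cdot\nabla v_2,\\
&\d_tb+v_1\cdot\nabla b-i\tfrac{\e_1}2\Delta b=-\tfrac12b\cn v_1-w\cdot\nabla a_2-\tfrac12a_2\cn w+i\tfrac{\e_1-\e_2}2\Delta a_2,\\
&\d_t\sigma+\cn(\sigma v_1)=-\cn\bigl(\rho_2w+\e_1\IM(\bar b\nabla a_1+\bar a_2\nabla b)+(\e_1-\e_2)J_2\bigr),\\
&\sigma=\RE\bigl((\bar a_1+\bar a_2)b\bigr),\qquad\cn G=q\sigma.
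\end{aligned}
\end{equation}

\begin{proposition}\label{prop:inf}
Suppose that $\sigma(0)=\cn P$ with $|P|_{\theta_0}<\infty$, $0<\theta_0<1$. Then $\sup_t(|G|_\theta+|w|_\theta)<\infty$ for every $\theta\in(\theta_0,1)$.
\end{proposition}

\begin{proof}
The constants may depend on the two solutions. By the first equation in \eqref{eq:diff}, it suffices to estimate $G$. With $Z=X_1-X_2$ and $F=\nabla(\ext+V_1)$, we have
\begin{equation}\label{eq:Z}
\ddot Z=-\bigl(F(X_1)-F(X_2)\bigr)-G(X_2),\qquad Z(0)=\dot Z(0)=0.
\end{equation}
If $n=1$, integrating the continuity equation gives
\begin{multline}\label{eq:1D}
\d_xV_i(t,X_i(t,y))=q\int_0^y\rho_i(0)-q\int_0^{X_i(t,y)}c\\
+q\int_0^t\bigl((\rho_iv_i+\e_iJ_i)(\tau,0)-\e_iJ_i(\tau,X_i(\tau,y))\bigr)d\tau.
\end{multline}
Thus $|\ddot Z|\les|Z|+\jb y^{\theta_0}$. Hence $Z$ and $\ddot Z$ are $O(\jb y^{\theta_0})$, and \eqref{eq:Z} gives the result.

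Let $n\ge2$. Choose a summable weight $\eta$ which dominates $\alpha$ for $c$, $\Delta\Phi_0$, $\Delta\ext(t)$ and $\rho_i(t)$. As in \S\ref{sec:exist}, $\beta_{X_i}\les\eta$. The maps $X^\gamma=X_2+\gamma Z$, $0\le\gamma\le1$, satisfy \eqref{eq:half} and $\beta_{X^\gamma}\les\eta$. Fix powers of two $C_0,C_1\ge1$ such that, for $R\ge1$, $X^\gamma$ maps $B(0,R)$ into $B(0,C_0R)$, and $B((X^\gamma)^{-1}(x),2R)\subset B(0,C_1R)$ whenever $|x|\le C_0R$.

Fix a power of two $R_0\ge1$; the constants will not depend on it. Define the seminorm
\[
[Z]=\sup_{R\ge R_0}R^{-1}\sup_{B(0,R)}|Z|+\sum_{R\ge R_0}\beta_Z(0,R),
\]
and set $d=d(t)=[Z(t)]$, $\beta_R=\beta_Z(0,C_1R)$. The function $d$ is bounded.

\emph{Step 1.} Let $E_r=K_r*\sigma$. We claim that for $R\ge R_0$, $r\le R$, $|x|\le C_0R$ and $j\le2$,
\begin{equation}\label{eq:star}
r^{j-1}|\nabla^jE_r(x)|\les\min\Bigl(\eta(r),\ \frac Rr\bigl(\beta_R+d\,\eta(r)+R^{\theta_0-1}\bigr)\Bigr).
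\end{equation}
The first bound is \eqref{eq:Er}. Each component of $r^{j-1}\nabla^jE_r(x)$ has the form $\int\sigma\psi$, where $\psi$ is supported in $B(x,r)$, $\int\psi=0$ and $|\nabla^k\psi|\les r^{-n-k}$. Applying \eqref{eq:dual} to $\rho_1$ and $\rho_2$, we get
\begin{equation}\label{eq:interp}
\int\sigma\psi=\int_0^1\!\!\int\rho_2(0,y)\,\nabla\psi(X^\gamma(y))\cdot Z(y)\,dy\,d\gamma+O(R^{\theta_0}/r).
\end{equation}
For fixed $\gamma$, the variable $y$ ranges over $B'=B((X^\gamma)^{-1}(x),2r)\subset B(0,C_1R)$. Replace $Z$ with $L=L_{B(0,C_1R)}Z$; the error is $O(R\beta_R/r)$. On $B'$ we have $|L|+R|\nabla L|\les dR$. Next replace $X^\gamma$ with $L'=L_{B'}X^\gamma$; the error is $O(dR\eta(r)/r)$. We are left with the integral of $\rho_2(0)$ against $\nabla\psi(L'y)\cdot L(y)$. This function is supported in $B'$, and its Lipschitz constant is $O(dRr^{-n-2})$. Its integral vanishes: integrate by parts, and use that $L,L'$ are affine and $\int\psi=0$. So the remaining term is $O(dR\eta(r)/r)$, and \eqref{eq:star} is proved.

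Formula \eqref{eq:interp} also holds for $\psi=m_R$, $r=R$. Letting $R\to\infty$ gives $|\bar\sigma|\les d$.

\emph{Step 2.} For $r>R$, apply \eqref{eq:star} with $r$ in place of $R$. On $B(0,C_0R)$ this gives
\[
|\nabla E_r|+r|\nabla^2E_r|\les p(r):=\beta_r+d\,\eta(r)+r^{\theta_0-1}.
\]
Therefore \eqref{eq:field} yields, on $B(0,C_0R)$,
\begin{equation}\label{eq:Gaff}
G(x)=A_Rx+O(Rh(R)),\qquad|A_R|\les d+R_0^{\theta_0-1},
\end{equation}
where $A_R=q\bar\sigma I/n+q\sum_{r>R}\nabla E_r(0)$ and
\begin{multline*}
h(R)=\sum_{r\le R}\min\Bigl(\frac rR\eta(r),\beta_R\Bigr)+\sum_{r\le R}\eta(r)\min\Bigl(\frac rR,d\Bigr)\\
+\sum_{r\le R}\min\Bigl(\frac rR\eta(r),R^{\theta_0-1}\Bigr)+\sum_{r>R}\frac Rr\,p(r).
\end{multline*}
Set $\omega(d)=d\log(2+1/d)$ and $\delta=R_0^{\theta_0-1}\log(2R_0)$. We claim that
\begin{equation}\label{eq:sumh}
\sum_{R\ge R_0}h(R)\les\omega(d)+\delta.
\end{equation}
Since $\eta(r)r/R\le\eta(R)(r/R)^{3/4}$, the first sum in $h(R)$ is at most a constant times
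\[
\beta_R\log\bigl(2+\eta(R)/\beta_R\bigr)\le\beta_R\log(2+1/d)+d\,\eta(R).
\]
Here we used $2+\eta/\beta\le(2+1/d)(1+\eta d/\beta)$. For the second sum, exchange the summations and use $\sum_{k\ge0}\min(2^{-k},d)\les\omega(d)$. The third sum is $O(R^{\theta_0-1}\log(2R))$. The fourth contributes $O(\sum_{r>R_0}p(r))=O(d+\delta)$. This proves \eqref{eq:sumh}.

\emph{Step 3.} On $B(0,R)$ we have $|Z|\le dR$. Lemma~\ref{lem:poisson}(2) gives there
\[
F(X_1)-F(X_2)=A'_RZ+O(Rh(C_0R)),\qquad|A'_R|\les1.
\]
Combining this with \eqref{eq:Z} and \eqref{eq:Gaff}, we get
\[
\beta_{\ddot Z}(0,R)\les\beta_Z(0,R)+h(C_0R)+|A_R|\eta(R)+h(R),
\]
and $|\ddot Z|\les R(d+|A_R|+h(R))$ on $B(0,R)$. Hence $[\ddot Z]\les\omega(d)+\delta$.

Let $\Lambda=\log(2+1/\delta)$. As $\omega$ is increasing, $\omega(d)\le\Lambda(d+\delta)$. Thus
\[
d(t)\les\Lambda\int_0^t(t-\tau)(d(\tau)+\delta)\,d\tau,\qquad\text{so}\qquad d+\delta\le\delta e^{C\sqrt\Lambda}.
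\]
Since $\Lambda\les\log(2R_0)$, it follows that $\omega(d)+\delta\les R_0^{\theta-1}$ for any $\theta>\theta_0$. By \eqref{eq:Gaff}, $|G|\les R_0^\theta$ on $B(0,R_0)$, and $R_0$ is arbitrary.
\end{proof}

\subsection{A linear stability estimate}
Let $v$ be admissible and $\kappa\in[0,1]$. Let $\ell_1,\dots,\ell_4$ be $\R$-linear expressions with coefficients in $L^\infty_T\Cb$. Consider
\begin{equation}\label{eq:linsys}
\begin{aligned}
&\d_tw+v\cdot\nabla w=-G+\ell_1(w)+f_1,&&w(0)=0,\\
&\d_tb+v\cdot\nabla b-i\kappa\Delta b=\ell_2(b,w,\nabla w)+f_2,\\
&\d_t\sigma+\cn(\sigma v)=\cn\bigl(\ell_3(w,b,\nabla b)+f_3\bigr),&&\sigma(0)=\cn P,\\
&\sigma=\ell_4(b)+f_4,\quad\cn G=q\sigma,\quad\curl G=0,&&G(t,0)=0.
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:stab}
Let $0<\theta_0<\theta_1<1$ and $s\ge s_0$. Let $U=(w,b,\sigma,G)$ solve \eqref{eq:linsys}. Suppose that $U$, the $f_j$, and all their $x$-derivatives are $O(\jb x^{\theta_0})$ uniformly in $t$. Then
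\[
\sup_t\|U(t)\|_{s,\theta_1}\les\delta:=\|b(0)\|_{s,\theta_0}+|P|_{\theta_0}+\sum_j\sup_t\|f_j(t)\|_{s+1,\theta_0}.
\]
The constant depends only on $n,q,s,\theta_0,\theta_1,T$ and on bounds for $v$ and the coefficients.
\end{proposition}

\begin{proof}
For $\theta\in[\theta_0,\theta_1]$, set $g_\theta(t)=\|G(t)\|_{s+1,\theta}$ and $I_\theta(t)=\delta+\int_0^t(t-\tau)g_\theta(\tau)d\tau$. Lemma~\ref{lem:energy}, \eqref{eq:prod} and Gronwall's lemma give successively
\begin{equation}\label{eq:wb}
\|w(t)\|_{s+1,\theta}\les\delta+\int_0^tg_\theta,\qquad\|b(t)\|_{s,\theta}+\|\sigma(t)\|_{s,\theta}\les I_\theta(t).
\end{equation}
Then \eqref{eq:dual} gives $|\int\sigma(t)\psi|\les I_\theta(t)\int\jb x^\theta|\nabla\psi|$. So $E_r=K_r*\sigma$ satisfies
\begin{align*}
|E_r(x)|&\les r\jb x^\theta I_\theta&&(r\le1),\\
|E_r(x)|+r|\nabla E_r(x)|&\les(\jb x+r)^\theta I_\theta&&(r\ge1).
\end{align*}
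Also $m_R*\sigma\to0$ locally uniformly as $R\to\infty$. Hence $\sum_r(E_r-E_r(0))$ is a gradient field with divergence $\sigma$. Splitting the sum at $r=1$ and $r=\jb x$, we see that it is $O(\jb x^\theta\log(2\jb x)I_\theta)$. By Liouville's theorem, $G$ is $q$ times this sum. With \eqref{eq:ell}, we obtain
\begin{equation}\label{eq:ovs}
g_{\theta'}(t)\le\frac{C}{\theta'-\theta}\Bigl(\delta+\int_0^t(t-\tau)g_\theta(\tau)d\tau\Bigr),\qquad\theta_0\le\theta<\theta'\le\theta_1.
\end{equation}
Iterate \eqref{eq:ovs}, starting from $\theta_1$ and decreasing the exponent by $(\theta_1-\theta_0)j^{-3/2}/3$ at step $j$. The exponents stay above $\theta_0$. After $k$ steps, with a new constant $C$,
\[
g_{\theta_1}(t)\le\delta\sum_{j=1}^k\frac{C^j(j!)^{3/2}T^{2j-2}}{(2j-2)!}+\frac{C^k(k!)^{3/2}T^{2k}}{(2k)!}\sup_tg_{\theta_0}.
\]
As $k\to\infty$, the series converges and the last term tends to zero. So $g_{\theta_1}\les\delta$, and \eqref{eq:wb} completes the proof.
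\end{proof}

\subsection{Uniqueness}
The system \eqref{eq:diff} has the form \eqref{eq:linsys}. Suppose $\e_1=\e_2$ and $a_1(0)=a_2(0)$. Proposition~\ref{prop:inf} provides the growth condition needed in Proposition~\ref{prop:stab}, since $b$, $\sigma$, $\nabla w$ and $\nabla G$ belong to $L^\infty_T\Cb$. As $\delta=0$, the two solutions coincide. Thus uniqueness holds among regular solutions satisfying \eqref{eq:half}.

Now consider either an arbitrary regular solution, or a bounded solution $u$ as in Theorem~\ref{th:ex}. Its potential $V_2$ satisfies $\nabla^2V_2\in L^\infty_T\Cb$, by Lemma~\ref{lem:poisson} and \eqref{eq:ell}. Define $X_2$ by \eqref{eq:newton} with $W=\ext+V_2$. Let $[0,T']\subset[0,T]$ be the largest interval on which $X_2$ satisfies \eqref{eq:half}, and let $\phi_2$ solve \eqref{eq:eik} there.

In the case of $u$, the function $a_2=ue^{-i\phi_2/\e}$ is a bounded solution of $\cL a_2=0$. By Lemma~\ref{lem:lin}, it belongs to $L^\infty_{T'}\Cb$. In both cases we have a regular solution on $[0,T']$, which must be the one of \S\ref{sec:exist}. Then $|\nabla X_2-I|\le\frac14$ on $[0,T']$, and so $T'=T$. Theorem~\ref{th:ex} is proved.

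\section{Convergence as $\e\to0$: proof of Theorem~\ref{th:cv}}

(1) By the uniform bounds and the equations, $(a^\e,\phi^\e)$ is relatively compact in $C([0,T];C^k(B))$ for all $k$ and $B$. The potentials pass to the limit as in \S\ref{sec:exist}. Every limit point is therefore a regular solution for $\e=0$, so it equals $(a,\phi)$. It remains to note that $\e\IM(\overline{u^\e}\nabla u^\e)=|a^\e|^2\nabla\phi^\e+\e J^\e$.

(2) Let $U^\e=(w,b,\sigma,G)$ be the difference between the solutions with parameters $\e$ and $0$. By Proposition~\ref{prop:inf}, $U^\e\in L^\infty_T\cG$. Proposition~\ref{prop:stab}, applied to \eqref{eq:diff}, then gives $U^\e=O(\e)$ in $L^\infty_T\cG$.

We now rewrite the equations in the form \eqref{eq:linsys} with coefficients independent of $\e$. Take $v=\nabla\phi$, $\kappa=0$, and
\begin{align*}
\ell_1&=-w\cdot\nabla v,&f_1&=-w\cdot\nabla w,\\
\ell_2&=-\tfrac12b\cn v-w\cdot\nabla a-\tfrac12a\cn w,&f_2&=i\tfrac\e2\Delta(a+b)-w\cdot\nabla b-\tfrac12b\cn w,\\
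\ell_3&=-|a|^2w,&f_3&=-\sigma w-\e\IM\bigl((\bar a+\bar b)\nabla(a+b)\bigr),\\
\ell_4&=2\RE(\bar ab),&f_4&=|b|^2.
\end{align*}
Suppose that $U^\e=\sum_{1\le j<k}\e^jU_j+\e^kQ^\e$, where $U_j\in L^\infty_T\cG$ and $Q^\e$ is bounded in $L^\infty_T\cG$. Suppose also that $U_j$ solves \eqref{eq:linsys} with the coefficients of $\e^j$ in the expansions of the sources and of the data. This is true for $k=1$.

Each term of the sources either carries a factor $\e$ or is quadratic in $U^\e$. Since $\cG$ is an algebra, the sources have an expansion up to order $k$, with remainder $O(\e^{k+1})$, whose coefficients involve only $U_1,\dots,U_{k-1}$. Hence $Q^\e$ solves \eqref{eq:linsys} with sources and data which are independent of $\e$ up to $O(\e)$ in $\cG$. Proposition~\ref{prop:stab} gives $Q^\e-Q^{\e'}=O(\e+\e')$ in $L^\infty_T\cG$. So $Q^\e=U_k+O(\e)$ for some $U_k$, and the induction continues.

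Thus $U^\e$ has a full expansion in $L^\infty_T\cG$. We have
\[
(V^\e-V)(x)=\int_0^1G(\gamma x)\cdot x\,d\gamma,\qquad\phi^\e-\phi=-\int_0^t\bigl(v\cdot w+\tfrac12|w|^2+V^\e-V\bigr)d\tau.
\]
So $(\phi^\e-\phi)/\e$ has a full expansion in $C([0,T];C^k(B))$. The same holds for $u^\e e^{-i\phi/\e}=a^\e e^{i(\phi^\e-\phi)/\e}$. This proves Theorem~\ref{th:cv}.

\part{Optimality}\label{p2}

\section{Non-summable weights: proof of Theorem~\ref{th:sharp}}

We may assume $\eta\le1$. Set $Y=x_1x_2/|x|^2$. Let $\Gamma$ be a smooth radial function which vanishes near $0$, with $0\le\Gamma\le1$. For $|x|\ge1$, we require that $\Gamma$ be comparable to $\eta(|x|)$ and that $|\nabla^j\Gamma|\les\eta(|x|)|x|^{-j}$. One choice is $\Gamma=\sum_{r\ge2}\eta(r)\zeta_r$. Define
\[
c=1+g,\qquad g=\Gamma Y.
\]
For $R\ge1$ we have $\int_{B(0,4R)}|g|\les R^n\eta(R)$, and $|\nabla g|\les\eta(R)/R$ outside $B(0,R)$. Hence $\alpha_c\les\eta$.

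Suppose that a solution exists. By \S\ref{sec:lin}, after decreasing $T$, the flow satisfies \eqref{eq:half} and $u^\e=ae^{i\phi/\e}$ with $a\in L^\infty_T\Cb$. Let $\rho=|a|^2$ and $X^0(t,y)=(1+t)y$. We have
\begin{equation}\label{eq:X0}
X(t)-X^0(t)=-\int_0^t(t-\tau)\nabla V^\e(\tau,X(\tau))\,d\tau.
\end{equation}
In particular $|X-X^0|\les t^2\jb y$.

We first show that $\beta_{X(t)}\les t^2\eta$. For $\delta>0$, the function $\eta+\delta$ is a weight, and $k(t)=\sup_R\beta_{X(t)}(R)/(\eta(R)+\delta)$ is bounded. Lemma~\ref{lem:lin}(3) and Lemma~\ref{lem:poisson}(2) give
\[
\alpha_{\rho(t)}+\beta_{\nabla V^\e(t)}\les(1+k(t))(\eta+\delta).
\]
By \eqref{eq:X0} and \eqref{eq:comp}, $k(t)\les\int_0^t(t-\tau)(1+k(\tau))d\tau$. So $k(t)\les t^2$ uniformly in $\delta$, and we let $\delta\to0$.

Next, define
\[
\psi_r=\zeta_rY|x|^{-n},\qquad\Psi_R=\sum_{2\le r\le R}\psi_r,\qquad\Sigma_R=\sum_{2\le r\le R}\eta(r).
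\]
The function $Y|x|^{-n}$ is harmonic outside the origin. So $\Delta\Psi_R$ is supported where $|x|\sim1$ or $|x|\sim R$, and it is $O(|x|^{-n-2})$. Since $|V^\e|\les\jb x^2$, for almost every $t$ we have
\begin{equation}\label{eq:bdd}
\sup_R\Bigl|q\int(\rho(t)-c)\Psi_R\Bigr|=\sup_R\Bigl|\int V^\e(t)\Delta\Psi_R\Bigr|<\infty.
\end{equation}

We now compute the same integral along the flow. By \eqref{eq:dual},
\[
\int\rho(t)\psi_r=\int c\,\psi_r\circ X+O(1/r).
\]
Let $B=B(0,4r)$ and $L=L_BX(t)$. On $B$ we have $|X-L|\les t^2r\eta(r)$ and $|L-X^0|\les t^2r$. For small $t$, the functions $\psi_r\circ X$, $\psi_r\circ L$ and $\psi_r\circ X^0$ are supported in $B$. Replacing $X$ with $L$ thus costs $O(t^2\eta(r))$. As $\psi_r\circ L$ has mean zero, we may then replace $c$ with $g$. Finally, replacing $L$ with $X^0$ costs $O(t^2r^{-n}\int_B|g|)=O(t^2\eta(r))$. Summing over $r$,
\[
\int\rho(t)\Psi_R=\int g\,\Psi_R\circ X^0+O(t^2\Sigma_R+1).
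\]
By homogeneity, $\Psi_R\circ X^0-(1+t)^{-n}\Psi_R$ is bounded in $L^1$, uniformly in $R$. Also $\int c\Psi_R=\int g\Psi_R\ge c_0\Sigma_R-C$ for some $c_0>0$. Therefore
\[
\int(\rho(t)-c)\Psi_R\le-\Bigl(c_0\bigl(1-(1+t)^{-n}\bigr)-Ct^2\Bigr)\Sigma_R+C.
\]
For every small $t>0$, the right hand side tends to $-\infty$ as $R\to\infty$. This contradicts \eqref{eq:bdd} and proves Theorem~\ref{th:sharp}.

\section{The time of validity}

\begin{proposition}\label{prop:life}
Let $n=1$, $q=1$ and $\ext=\Phi_0=0$. There are data satisfying the assumptions of Theorem~\ref{th:cv}(2) for which the limit solution is stationary, but for which no sequence of regular solutions on $[0,2]$, with $\e\to0$, has $a^\e$ bounded in $L^\infty([0,2];W^{1,\infty})$.
\end{proposition}

\begin{proof}
Take a real $h_0\in C_0^\infty((0,1))$ with $\int h_0^2=1$. Set $h=\sum_{k\ge1}h_0(\cdot-4^k)$, $c=h^2$ and $a_0^\e=h+i\e\jb x^{-1/2}$. Then $P^\e=\e^2\operatorname{arsinh}x$, and the limit solution is $(a,\phi,V)=(h,0,0)$.

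Suppose that such a sequence exists, and fix a small $\e$ in it. By \eqref{eq:1D},
\[
\ddot X(t,y)=-\e^2\operatorname{arsinh}y-\int_{X(t,y)}^yc+m(t)+O(\e).
\]
Here $m$ is bounded and independent of $y$, and the constant in $O(\e)$ is independent of $\e$ and $y$. Let $y\in\{4^k,4^k+1\}$. As long as $|X-y|\le4^k/2$, the integral is at most $1$ in modulus. So for large $k$ we have $X(t,y)=y-\frac12\e^2t^2\log y+O(1)$ on $[0,2]$, with a remainder bounded in $k$.

Hence, for each $t>0$, the interval $\mathcal I=[X(t,4^k),X(t,4^k+1)]$ misses the support of $c$ when $k$ is large. Its length $D(t)$ satisfies $D(0)=1$, $\dot D(0)=0$ and
\[
\ddot D=-1+\int_{\mathcal I}c+O(\e)+o(1)\qquad(k\to\infty).
\]
By dominated convergence, $D(2)=-1+O(\e)+o(1)<0$. This is impossible, since $X(t,\cdot)$ is increasing.
\end{proof}

\part{Zhidkov data}\label{p3}

\section{Uniqueness: proof of Theorem~\ref{th:AC}}

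We use the following facts from \cite[Assumption 1, Theorem 1.3 and its proof]{AC}. The dimension is $n\ge3$, $c\in\cX^\infty$ and $\nabla^2\ext\in C([0,T];H^\infty)$. The solution is $u=ae^{i\phi/\e}$, where $(a,\phi,V)$ solves \eqref{eq:WKB}. The functions $a$ and $v=\nabla\phi$ belong to $C([0,T];\cX^\infty)$, and $|a|^2-c\in C([0,T];L^2)$. Here $\e>0$ is fixed, and constants may depend on it.

Let $(\tilde u,\tilde V)$ be another solution in the class of Theorem~\ref{th:AC}. Then $\sigma=|\tilde u|^2-|u|^2\in L^\infty_T(L^2\cap L^\infty)$. Since $n\ge3$, $K*\sigma$ tends to zero at infinity. By Liouville's theorem, $\nabla(\tilde V-V)=qK*\sigma$. Write
\[
\tilde V-V=U^\flat+U^\sharp,\qquad U^\sharp=q\Delta^{-1}(1-S_1)\sigma.
\]
Then $U^\sharp$ is bounded, and $\nabla U^\flat=q\nabla\Delta^{-1}S_1\sigma$. As $|\xi|^{-1}\in L^2_{\rm loc}$, we have for every $k$
\[
\|U^\sharp\|_{L^2}+|\nabla U^\flat|_0+\|\nabla^2U^\flat\|_{H^k}\les\|\sigma\|_{L^2}.
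\]
On a short interval $[0,T']$, let $\tilde\phi$ solve \eqref{eq:eik} with $W=\ext+V+U^\flat$. Set $\tilde v=\nabla\tilde\phi$ and $w=\tilde v-v$. Then
\[
\d_tw+\tilde v\cdot\nabla w=-w\cdot\nabla v-\nabla U^\flat,\qquad w(0)=0.
\]
Integrate this equation and its gradient along the flow of $\tilde v$. Since $\nabla^2v\in L^\infty_TL^2$, we get
\[
|w(t)|_0+\|\nabla w(t)\|_{L^2}\les\int_0^t\|\sigma\|_{L^2}\,d\tau.
\]
Let $\tilde a=\tilde ue^{-i\tilde\phi/\e}$, and let $\tilde\cL$ be the operator $\cL$ associated with $\tilde v$. The bounded function $\tilde a-a$ vanishes at $t=0$ and solves
\[
\tilde\cL(\tilde a-a)=-\frac i\e U^\sharp\tilde a-w\cdot\nabla a-\frac12a\cn w.
\]
Since $\nabla a\in L^\infty_TL^2$, Lemma~\ref{lem:lin}(2) gives
\[
\|\sigma(t)\|_{L^2}\les\|(\tilde a-a)(t)\|_{L^2}\les\int_0^t\|\sigma\|_{L^2}\,d\tau.
\]
Hence $\sigma=0$ on $[0,T']$. It follows that $\tilde V=V$, $\tilde\phi=\phi$, $\tilde a=a$, and so $\tilde u=u$ on this interval. The length $T'$ depends only on bounds for $\nabla^2\phi$ and $\nabla^2W$, which hold on all of $[0,T]$. Finitely many repetitions of the argument complete the proof.

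\end{document}
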